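\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\bP}{\mathbf P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\m}{\mathbf m}
\newcommand{\sO}{\mathcal O}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sT}{\mathcal T}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Cam}{Cam}
\DeclareMathOperator{\CalCam}{CalCam}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
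\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\title{Cameras and Hilbert schemes in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the moduli space of configurations of linear cameras $\bP^r\dashrightarrow\bP^{m_i}$, in all dimensions and characteristics. When the joint image has codimension at least two, this space embeds in the Hilbert scheme of $\prod\bP^{m_i}$, and we find exactly where the embedding is open. It is open everywhere if some $m_i\geq2$. If all $m_i=1$, it fails to be open along two explicit families, where the Hilbert scheme is singular and, in codimension at least four, non-reduced. We also solve the corresponding problem for pinhole cameras with a smooth calibration.
\end{abstract}

\section{Introduction}

A collection of linear cameras $\bP^r\dashrightarrow\bP^{m_i}$, $i=1,\dots,n$, determines a subvariety of $P=\prod\bP^{m_i}$, its joint image. We ask when every deformation of this subvariety comes from moving the cameras. For pinhole cameras $\bP^3\dashrightarrow\bP^2$ with distinct centers, Lieblich and Van Meter \cite{LVM} proved that this holds for $n\geq3$. Their theorem refines that of Aholt, Sturmfels and Thomas \cite{AST}, who showed that these joint images are dense in a component of a multigraded Hilbert scheme. Ito, Miura and Ueda \cite{IMU} proved density in a component in any dimension, in characteristic zero, provided that $\sum m_i\geq 2r-1$.

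\subsection{Our results}

Fix positive integers $r$ and $\m=(m_1,\dots,m_n)$, and put
\[c=m_1+\dots+m_n-r.\]
Call a configuration \emph{general} if its joint image has the same Hilbert polynomial as that of a generic configuration. This is an explicit rank condition (Definition~\ref{def:general}), and for pinhole cameras it says that the centers are distinct. Write $\Cam_{r,\m}$ for the moduli space of general configurations.

\begin{defn}\label{def:exc}
A general configuration over an algebraically closed field $k$ is \emph{exceptional} if $\m=(1,\dots,1)$, $r\geq2$, $c\geq3$, and one of the following holds.
\begin{enumerate}
\item The centers of the cameras lie in a common hyperplane.
\item It is an \emph{interpolation configuration}: in suitable coordinates on $\bP^r$ and on the image lines, $\bP^r=\bP(k[t]_{\leq a}\oplus k[t]_{\leq b})$ with $a,b\geq 0$, and the cameras are $(f,g)\mapsto[f(t_i):g(t_i)]$ for distinct $t_1,\dots,t_n\in k$.
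\end{enumerate}
\end{defn}

For $r=2$ this means five or more collinear centers. For $r=3$ the centers are six or more lines lying in a plane or in one ruling of a smooth quadric. The following theorem is proved in Sections~\ref{sec:def} and~\ref{sec:comp}.

\begin{thm}\label{thm:main}
Suppose $c\geq2$. Then $\Cam_{r,\m}$ is a smooth scheme over $\bZ$ whose geometric fibers are irreducible of dimension $d=r(n-1)+c(r+1)$.
\begin{enumerate}
\item The joint image $\Phi\mapsto X_\Phi$ defines a locally closed embedding $\Cam_{r,\m}\hookrightarrow\Hilb_P$.
\item For every general configuration $\Phi$ over an algebraically closed field $k$,
\[
\dim T_{[X_\Phi]}\Hilb_{P/k}=
\begin{cases}
d+(c-2)\binom r2&\text{if $\Phi$ is exceptional,}\\
d&\text{otherwise.}
\end{cases}
\]
The embedding is an open immersion near $\Phi$ if and only if $\Phi$ is not exceptional. In particular, it is an open immersion everywhere if some $m_i\geq2$, or if $c=2$.
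\item Exceptional configurations are singular points of $\Hilb_{P/k}$. If $c\geq4$, the image of $\Cam_{r,\m}$ in $\Hilb_{P/k}$ is an open set, on which the Hilbert scheme is non-reduced exactly at the exceptional points. If $c=3$, $r\geq2$ and $k=\bC$, every interpolation configuration lies on a second irreducible component.
\end{enumerate}
\end{thm}

For $r=3$ and $\m=(2,\dots,2)$ we have $c=2n-3$ and $d=11n-15$, and we recover the open immersion of \cite{LVM}. The hypothesis of \cite{IMU} reads $c\geq r-1$. Theorem~\ref{thm:main} replaces it by the optimal bound $c\geq2$ (see Remark~\ref{rem:sharp}), and it treats every point of the moduli space, not only the generic one.

We also treat calibrated pinhole cameras $\bP^r\dashrightarrow\bP^{r-1}$ over $k$. Fix smooth quadrics $C_i\subset\bP^{r-1}$. A \emph{smooth calibration} of $\Phi$ is a smooth quadric $C$ in a hyperplane of $\bP^r$ missing the centers, such that the $i$th camera maps $C$ onto $C_i$ for every $i$. Let $\CalCam^\circ_{r,n}$ be the moduli space of pairs $(\Phi,C)$ with $\Phi$ general. As in \cite{LVM}, let $\Hilb_{\prod C_i\subset P}$ be the diagram Hilbert scheme of pairs of subschemes $D\subset Z\subset P$ with $D\subset\prod C_i$.

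\begin{thm}\label{thm:cal}
Let $r\geq3$, $n\geq2$ and $(r,n)\neq(3,2)$. The morphism
\[\CalCam^\circ_{r,n}\to\Hilb_{\prod C_i\subset P},\qquad(\Phi,C)\mapsto(\Phi(C)\subset X_\Phi),\]
is an open immersion if $r\geq4$. If $r=3$, it is an open immersion away from the locus where the centers lie on a line that meets $C$, and it is not open at any point of that locus.
\end{thm}

The open immersion for $r=3$ is due to \cite{LVM}, where it is stated without exceptions. The last assertion shows that part (2) of their main theorem needs to exclude this locus. Real cameras calibrated by the absolute conic are not affected, as that conic has no real points.

\subsection{Methodological contributions}

The proofs combine three ingredients.

\begin{enumerate}
\item The joint image is a \emph{degeneracy locus}. This is the point of view of \cite{IMU} for generic cameras, and it remains valid for all general configurations. The basic properties that follow from it are known in greater generality from work of Li \cite{Li} and Brion \cite{Brion}.

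\item An \emph{excess sheaf} measures the deformations that do not come from perturbing the matrix. Kleppe and Mir\'o-Roig \cite{Kleppe,KM} compared deformations of a determinantal scheme with those of its matrix, and the complex \eqref{eq:complex} below comes from their work. They impose depth hypotheses to rule out other deformations. Here the submaximal minors can vanish in codimension two on the joint image, and then the excess sheaf need not vanish. We compute it by duality.

\item \emph{Slicing by hyperplanes in the image spaces} decides when the excess sheaf has a global section, by reduction to surfaces and threefolds. The smallest exceptional joint image is a surface with a contracted $(-4)$-curve. Thus Theorem~\ref{thm:main}(3) is a global counterpart of Pinkham's results on cones over rational normal curves \cite{Pinkham}, although we do not use them.
\end{enumerate}

Section~\ref{sec:q} lists what remains open.

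\section{The algebraic geometry of linear cameras}

In this section we work over an algebraically closed field $k$. The space $\bP(V)$ parametrizes lines in $V$. We reserve ``general'' for Definition~\ref{def:general}, and use ``generic'' for a choice in a suitable dense open set.

\subsection{Basic definitions}

Fix vector spaces $W_i$ of dimension $m_i+1$, and put $W=\bigoplus W_i$ and $P=\prod\bP(W_i)$. We assume $c\geq0$. A \emph{configuration} $\Phi$ of type $(r,\m)$ is a vector space $V$ of dimension $r+1$ with nonzero linear maps $A_i:V\to W_i$, each taken up to a scalar. The $i$th \emph{center} is $\bP(\ker A_i)$. The \emph{joint image} $X_\Phi$ is the closure of the image of $\Phi:\bP(V)\dashrightarrow P$. For $S\subset\{1,\dots,n\}$, write $m_S=\sum_{i\in S}m_i$ and $A_S=(A_i)_{i\in S}$.

\begin{defn}\label{def:general}
The configuration $\Phi$ is \emph{general} if $\rk A_S\geq\min(r,m_S)+1$ for every nonempty $S$.
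\end{defn}

Corollary~\ref{cor:flatlocus} shows that this agrees with the description in the introduction. For a general configuration we regard $V$ as a subspace of $W$.

Let $\sO(e_i)$ be the pullback of $\sO(1)$ from the $i$th factor of $P$, let $h_i$ be its class, and put $\sO(\m)=\sO(\sum m_ie_i)$. Put $Q_i=(W_i\otimes\sO)/\sO(-e_i)$ and $Q=\bigoplus Q_i$, a bundle of rank $r+c$. A configuration gives a map
\[\alpha:V\otimes\sO_P\to Q,\qquad\text{with kernel }L_x=\bigcap_iA_i^{-1}(x_i)\text{ at }x=(x_i)\in P.\]
Let $X$ and $\Sigma$ be the subschemes of $P$ defined by the minors of $\alpha$ of sizes $r+1$ and $r$, respectively. Their points are those with $\dim L_x\geq1$ and $\dim L_x\geq2$. Put $M=\coker(\alpha^*)$, whose fiber at $x$ is $L_x^*$. Finally, let $Y\subset\bP(V)\times P$ be the zero scheme of $\sO_{\bP(V)}(-1)\to V\otimes\sO\to Q$, with projection $q:Y\to X$.

Near a point of $X\setminus\Sigma$, there are frames in which
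\begin{equation}\label{eq:local}
\alpha=\mathrm{id}_r\oplus(f_1,\dots,f_c)^T.
\end{equation}
Hence $q$ is an isomorphism over $X\setminus\Sigma$, and there it identifies $M$ with $\sO_{\bP(V)}(1)$. The same holds in families.

\subsection{The joint image}

Say that a subvariety $Z\subset P$ of dimension $r$ has \emph{unit multidegrees} if $Z\cdot\prod h_i^{b_i}=1$ whenever $0\leq b_i\leq m_i$ and $\sum b_i=r$.

\begin{prop}\label{prop:X}
If $\Phi$ is general, then $Y$ and $X$ are integral and Cohen--Macaulay of dimension $r$, the map $q$ is birational, and $\dim\Sigma\leq r-2$. Moreover $X=X_\Phi$, and $X$ has unit multidegrees.
\end{prop}

\begin{proof}
The fiber of $Y$ over $[v]\in\bP(V)$ is $\prod_{i\in S}\bP(W_i)$, where $S=\{i:A_iv=0\}$. If $S\neq\emptyset$, then $\rk A_S\leq r$, so $\rk A_S\geq m_S+1$. The corresponding stratum of $Y$ therefore has dimension at most $r-\rk A_S+m_S\leq r-1$. Every component of $Y$ has dimension at least $r$. It follows that $Y$ is an irreducible, generically reduced local complete intersection, namely the closure of the graph of $\Phi$.

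Thus $X=q(Y)$ is irreducible of codimension at least $c$. This is the largest possible codimension for the maximal minors of $\alpha$, so $X$ is Cohen--Macaulay of dimension $r$. The fibers of $q$ over $\Sigma$ have positive dimension, so $q^{-1}(\Sigma)\neq Y$ and $\dim\Sigma\leq r-2$. Hence $q$ is birational and $X$ is reduced. By the Thom--Porteous formula, the class of $X$ is $c_c(Q)$, the degree $c$ part of $\prod_i(1+h_i+\dots+h_i^{m_i})$.
\end{proof}

\begin{cor}\label{cor:flatlocus}
A configuration is general if and only if its joint image has dimension $r$ and unit multidegrees.
\end{cor}

\begin{proof}
The projection of a variety with unit multidegrees to the factors in $S$ has dimension $\min(r,m_S)$. The projection of $X_\Phi$ is dominated by $\bP(A_SV)$, which has dimension $\rk A_S-1$. The converse is Proposition~\ref{prop:X}.
\end{proof}

Write $M_0=\sO_X$ and $M_i=\operatorname{Sym}^iM$ for $i\geq1$.

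\begin{lem}\label{lem:coh}
Suppose that $\Phi$ is general and $c\geq1$.
\begin{enumerate}
\item For $0\leq i\leq c$, the sheaf $M_i$ is maximal Cohen--Macaulay on $X$, has no higher cohomology, and satisfies $H^0(M_i)=\operatorname{Sym}^iV^*$.
\item The sheaf $Q\otimes M$ has no higher cohomology, and \[H^0(Q\otimes M)=\Hom(V,W)/\langle A_1,\dots,A_n\rangle.\]
\item We have $\omega_X\cong M_{c-1}(-\m)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $X$ has codimension $c$, the Eagon--Northcott family of complexes gives a locally free resolution of $M_i$ of length $c$ for $0\leq i\leq c$ \cite[Theorem A2.10]{Eisenbud}. Its $j$th term is $\Lambda^jQ^*\otimes\operatorname{Sym}^{i-j}V^*$ for $j\leq i$, and a sum of copies of $\Lambda^{r+j}Q^*$ for $j>i$.

On $\bP(W_l)$, the bundle $\Lambda^aQ_l^*=\Omega^a(a)$ has no cohomology for $a\geq1$. The sequence
\[0\to\Omega^a(a-1)\to\Omega^a(a)\otimes W_l\to\Lambda^aQ_l^*\otimes Q_l\to0\]
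shows that $\Lambda^aQ_l^*\otimes Q_l$ has no cohomology for $a\geq2$, and has only $H^0=k$ for $a=1$. By the K\"unneth formula, $\Lambda^jQ^*$ has no cohomology for $j\geq1$, and $\Lambda^jQ^*\otimes Q$ has none for $j\geq2$. Likewise $Q^*\otimes Q$ and $Q$ have cohomology $k^n$ and $W$, in degree zero. This proves (1) and (2).

Adjunction gives $\omega_Y=\sO_{\bP(V)}(c-1)\otimes\sO(-\m)|_Y$. So (3) holds off $\Sigma$, and it holds everywhere because both sides satisfy $S_2$.
\end{proof}

\subsection{Slices and projections}

There are two ways to lower $m_j$ by one. The \emph{slice} of $\Phi$ along a hyperplane $W_j'\subset W_j$ replaces $W_j$ by $W_j'$ and $V$ by $V'=A_j^{-1}(W'_j)$. The \emph{projection} from $w\in W_j$ replaces $W_j$ by $W_j/kw$. If $m_j=1$, the $j$th factor becomes a point, and we discard that camera.

\begin{lem}\label{lem:slice}
Let $\Phi$ be general, with $c\geq1$.
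\begin{enumerate}
\item If $r\geq2$, a generic slice $\Phi'$ is general of type $(r-1,\m-e_j)$. If $H\subset P$ is the divisor defined by $W_j'$, then locally $\alpha|_H\cong\alpha'\oplus\mathrm{id}_1$. In particular, $X'=X\cap H$ and $\Sigma'=\Sigma\cap H$ as schemes.
\item A generic projection is general of type $(r,\m-e_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases each $\rk A_S$ drops by at most one.

(1) If $j\in S$, the required bound also drops by one. If $j\notin S$ and the rank drops for generic $W'_j$, then $\ker A_S\subset\ker A_j$. In that case $\rk A_S=\rk A_{S\cup j}\geq\min(r,m_S+1)+1$, which suffices. The local description of $\alpha|_H$ holds because it induces an isomorphism $(V/V')\otimes\sO_H\to Q|_H/Q'$.

(2) If the rank drops for generic $w$, then $j\in S$ and $W_j\subset A_SV$. The new rank is then $m_j+\rk A_{S\setminus j}\geq\min(r,m_S-1)+1$.
\end{proof}

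Note that slicing does not change $c$.

\begin{cor}\label{cor:normal}
If $\Phi$ is general and $c\geq 1$, then $X$ is normal.
\end{cor}

\begin{proof}
For $r=1$ we have $X\cong\bP^1$. Let $r\geq2$. If $X$ were singular along a divisor, we could slice in a factor where that divisor has nonconstant projection. The Cartier divisor $X'$ would then be singular in codimension one, contrary to induction. Now apply Serre's criterion.
\end{proof}

\begin{lem}\label{lem:plane}
Let $\Phi$ be general with $r=2$, $c\geq1$ and $\Sigma\neq\emptyset$. Then $\m=(1,\dots,1)$, the centers are collinear, $\Sigma$ is one reduced point, and $\Lambda^2M\cong\sO_\Sigma$.
\end{lem}

\begin{proof}
If some $m_i\geq2$, then $A_i$ is injective and $\dim L_x\leq1$ for all $x$. So all $m_i=1$, and the centers are distinct points. For $x\in\Sigma$, the space $\bP(L_x)$ is a line through all the centers, and $x_i=A_iL_x$. Hence $x$ is unique.

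Let $\ell$ be an equation of this line. Write $W_i^*=\langle\ell,y_i\rangle$, where $\ell,y_1,y_2$ is a basis of $V^*$ and $y_i\in\langle y_1,y_2\rangle$. There are local coordinates $u_i$ at $x$ such that $Q_i^*$ is spanned by $\ell-u_iy_i$. Thus $M$ has generators $y_1,y_2$ and relations $u_1y_1-u_iy_i$. The coefficients of these relations generate the ideal $(u_1,\dots,u_n)$, which proves the last two claims.
\end{proof}

\subsection{Exceptional configurations}

In this subsection $\Phi$ is general and $\m=(1,\dots,1)$, so $n=r+c$. We describe the two families of Definition~\ref{def:exc} by a single condition that can be tested on slices.

Choose generators $\theta_i\in\Lambda^2W_i^*$ and view them as $2$-forms on $V$. Put
\[R=\Bigl\{\lambda\in k^n:\sum\lambda_i\theta_i=0\Bigr\},\qquad R(v)=\Bigl\{\lambda\in k^n:\sum\lambda_i\theta_i(v,-)=0\Bigr\}.\]
For generic $v$, the linear form $\theta_i(v,-)$ has kernel $A_i^{-1}(kA_iv)$. By Proposition~\ref{prop:X}, applied to any $r$ of the cameras, any $r$ of these forms are a basis of $(V/kv)^*$. So $\dim R(v)=c$, and
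\begin{equation}\label{eq:support}
\text{every nonzero element of $R(v)$ has at least $r+1$ nonzero entries.}
\end{equation}
The space $R$ is the intersection of these $R(v)$. We call $\Phi$ \emph{special} if $\dim R=c$. Equivalently, the $\theta_i$ span a space of dimension $r$; equivalently, $R(v)$ is independent of the generic vector $v$. This is a closed condition on $\Phi$.

\begin{prop}\label{prop:special}
Let $r\geq2$. A general configuration satisfying condition (1) or (2) of Definition~\ref{def:exc} is special. The converse holds if $c\geq2$.
\end{prop}

\begin{proof}
If the centers lie in the hyperplane $\ell=0$, all $\theta_i$ lie in the $r$-dimensional space $\ell\wedge V^*$. In an interpolation configuration, all $\theta_i$ factor through the determinant $\Lambda^2V\to k[t]_{\leq a+b}$, and $a+b+1=r$.

For the converse, first suppose $n=r+2$. By \eqref{eq:support}, $R$ has a basis $\lambda,\mu$ with all $\mu_i\neq0$, and the numbers $t_i=\lambda_i/\mu_i$ are distinct. Let $\tau\in\End W$ act on $W_i$ by $t_i$. For the symplectic form $\sum\mu_i\theta_i$ on $W$, both $V$ and $\tau V$ lie in $V^\perp$, which has dimension $r+3$. Thus $U=\{v\in V:\tau v\in V\}$ has codimension at most $2$ in $V$.

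Since $\Phi$ is general, $V\cap W_i=0$ for each $i$. So $\tau-t:U\to V$ is injective for every $t\in k$, and this pencil defines an exact sequence of vector bundles
\[0\to U\otimes\sO_{\bP^1}(-1)\to V\otimes\sO_{\bP^1}\to\sE\to0.\]
The surjection $A_i:V\to W_i$ factors through the fiber of $\sE$ at $t_i$. Hence $\sE$ has rank exactly $2$, and $A_i$ is evaluation at $t_i$ on $V=H^0(\sE)$. As $\sE\cong\sO(a)\oplus\sO(b)$ with $a,b\geq0$, this is an interpolation configuration.

For larger $n$, apply this to the first $r+2$ cameras. The span of their forms contains every $\theta_i$. If $a=0$ or $b=0$, this span is $\ell\wedge V^*$ for some $\ell$, so $\ell\in W_i^*$ for all $i$, which is condition (1). If $a,b\geq1$, it is the space of Hankel matrices in $k[t]_{\leq a}^*\otimes k[t]_{\leq b}^*\subset\Lambda^2V^*$. A decomposable form in it is a Hankel matrix of rank one, so it is the product of the two evaluations at a point of $\bP^1$. Each camera is therefore evaluation at a point $t_i$. These points are distinct because $\Phi$ is general, and a change of coordinate moves them all into $k$.
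\end{proof}

\begin{lem}\label{lem:glue}
Let $r\geq3$. If the generic slices in three different factors are special, then $\Phi$ is special.
\end{lem}

\begin{proof}
Choose a set $I$ of $c$ indices avoiding the three given ones. By \eqref{eq:support}, $R(v)$ is defined by equations $\lambda_i=\sum_{l\in I}a_{il}(v)\lambda_l$ for $i\notin I$, where the $a_{il}$ are rational functions on $\bP(V)$.

Let $j$ be one of the three indices. The slice through $v$ in the $j$th factor has $V'=\ker\theta_j(v,-)$, so its space $R'(v)$ is obtained from $R(v)$ by forgetting the $j$th entry. This slice is special, so $R'(v)=R'$ depends only on $x_j=[A_jv]$, and it is the kernel of a matrix over $k(x_j)$. Thus $a_{il}\in k(x_j)$ for $i\neq j$. For each $i$ there are two such choices of $j$, and the two functions $x_j$ are algebraically independent. Hence every $a_{il}$ is constant.
\end{proof}

\section{Moduli and deformation theory}\label{sec:def}

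\subsection{Moduli of general configurations}\label{sec:moduli}

Assume $c\geq1$ and work over $\bZ$. The subspaces $V\subset W$ satisfying Definition~\ref{def:general} form an open subscheme $\Gr^\circ$ of the Grassmannian, with nonempty fibers. The torus $T=\mathbf G_m^n/\mathbf G_m$ acts on it by rescaling the $W_i$.

This action is free. Indeed, the stabilizer of $V$ in $\mathbf G_m^n$ is the unit group of the algebra $\{t\in k^n:tV\subset V\}$. If this algebra were larger than $k$, it would contain a nontrivial idempotent. We would get complementary nonempty sets $S,S'$ with $r+1=\rk A_S+\rk A_{S'}\geq r+2$.

The quotient $\Cam=\Cam_{r,\m}=\Gr^\circ/T$ is therefore a smooth algebraic space. Its geometric fibers are irreducible of dimension $(r+1)(n+c-1)-(n-1)=d$, with tangent spaces
\[T_\Phi\Cam=\Hom(V,W)/(\End V+\langle A_1,\dots,A_n\rangle).\]
The Eagon--Northcott complex of the universal map $\alpha$ is a resolution on every fiber over $\Gr^\circ$. So the schemes $X$ form a flat family. It is $T$-invariant, and it defines the morphism $\Cam\to\Hilb_P$.

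For the rest of this section, $\Phi$ is a general configuration over $k$ with $c\geq2$, and $N_X=\sHom(I_X,\sO_X)$ is the normal sheaf. We will prove the following.

\begin{prop}\label{prop:tangent}
The differential $T_\Phi\Cam\to H^0(N_X)$ is injective. It is bijective unless $\Phi$ is exceptional, in which case its cokernel has dimension $(c-2)\binom r2$.
\end{prop}

Proposition~\ref{prop:excess} identifies the cokernel, Proposition~\ref{prop:key} shows that it vanishes in the non-exceptional case, and Proposition~\ref{prop:normal} computes it in the exceptional case.

\subsection{The excess sheaf}

For a local section $\beta$ of $V^*\otimes Q$, the maximal minors of $\alpha+\varepsilon\beta$ define a flat first-order deformation of $X$. This gives a map $\delta:V^*\otimes Q\to N_X$. Let $\sD$ be its image, and call $\sF=N_X/\sD$ the \emph{excess sheaf}. Put
\[\sG=\ker(M\otimes M_{c-2}\to M_{c-1}).\]
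If $c=2$, then $\sG=0$. If $c\geq3$, the definition of the symmetric powers gives a surjection
\begin{equation}\label{eq:G}
\Lambda^2M\otimes M_{c-3}\to\sG,\qquad(a\wedge b)\otimes z\mapsto a\otimes bz-b\otimes az.
\end{equation}
In particular, $\sG$ is supported on $\Sigma$.

\begin{prop}\label{prop:excess}
There is an exact sequence
\[0\to T_\Phi\Cam\to H^0(N_X)\to H^0(\sF)\to0,\]
and $\sF\cong\sExt^2_X(\sG(-\m),\omega_X)$.
\end{prop}

\begin{proof}
Consider the complex
\begin{equation}\label{eq:complex}
0\to\sO_X\to V\otimes M\xrightarrow{\ \alpha\ }Q\otimes M,
\end{equation}
whose first map is given by the identity in $V\otimes V^*$. Let $\sT=(V\otimes M)/\sO_X$, and let $\sD_0$ be the cokernel of the last map. In the frames \eqref{eq:local}, $\delta(\beta)$ sends $f_1,\dots,f_c$ to the last $c$ entries of the last column of $\beta$. So on $X\setminus\Sigma$ the complex is exact, and $\delta$ induces an isomorphism $\sD_0\to N_X$. Since $N_X$ is torsion free, $\delta$ factors through $\sD_0$ on all of $X$.

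Write $(-)^\vee=\sHom(-,\omega_X)$. Lemma~\ref{lem:coh} gives $M^\vee=M_{c-2}(-\m)$, since both sides satisfy $S_2$ and they agree off $\Sigma$. The dual of \eqref{eq:complex} is therefore the twist by $\sO(-\m)$ of
\[Q^*\otimes M_{c-2}\to V^*\otimes M_{c-2}\to M_{c-1}.\]
The last map is surjective, and the middle homology is $\sG$. Surjectivity gives $\sExt^i(\sT,\omega_X)=0$ for $i>0$. Thus $\sT$ is maximal Cohen--Macaulay, and it injects into $Q\otimes M$. Hence \eqref{eq:complex} is a resolution of $\sD_0$, and we have an exact sequence
\[0\to\sD_0^\vee\to(Q\otimes M)^\vee\to\sT^\vee\to\sG(-\m)\to0.\]
Let $\mathcal B$ be the image of the middle map. As $\sG$ is supported in codimension at least $2$, we have $\mathcal B^\vee=\sT$ and $\sExt^1(\mathcal B,\omega_X)=\sExt^2(\sG(-\m),\omega_X)$. Dualizing again gives
\[0\to\sT\to Q\otimes M\to\sD_0^{\vee\vee}\to\sExt^2(\sG(-\m),\omega_X)\to0.\]
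The sheaves $\sD_0^{\vee\vee}$ and $N_X$ satisfy $S_2$ and agree off $\Sigma$, so they are equal. This proves that $\sD_0=\sD$ and gives the formula for $\sF$.

By Lemma~\ref{lem:coh}, the terms of \eqref{eq:complex} have no higher cohomology, and their global sections are
\[k\to\End V\to\Hom(V,W)/\langle A_1,\dots,A_n\rangle.\]
So $H^1(\sD)=0$ and $H^0(\sD)=T_\Phi\Cam$. The inclusion of this space in $H^0(N_X)$ is the differential of the joint image morphism, by the definition of $\delta$.
\end{proof}

We record two consequences of duality. Suppose $\sF\neq0$. If $Z\subset X$ is any subscheme of dimension $r-2$ whose ideal kills $\sG$, then $\sF=\sHom(\sG,\omega_Z(\m))$, where $\omega_Z=\sExt^2(\sO_Z,\omega_X)$. First, it follows that $\sF$ has pure dimension $r-2$. Second, for a subscheme $\Gamma\subset X$ of dimension $r-2$, taking $Z\supset\Gamma$ gives
\begin{equation}\label{eq:dual}
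\{s\in H^0(\sF):I_\Gamma s=0\}=\Hom(\sG,\omega_\Gamma(\m)).
\end{equation}

\subsection{Sections of the excess sheaf}

For $s\in H^0(\sF)$, let $\Gamma_s$ be the subscheme defined by the annihilator of $s$. Let $J(s)$ be the set of indices $j$ such that the projection of $\Gamma_s$ to $\bP(W_j)$ has positive dimension.

\begin{lem}\label{lem:restrict}
Let $r\geq2$ and $s\in H^0(\sF)$. For a generic slice in the $j$th factor, restriction of deformations induces an injection $\sF|_H\to\sF'$. The image $s'$ of $s$ satisfies $\Gamma_{s'}=\Gamma_s\cap H$ as schemes. In particular, $s'\neq0$ if $j\in J(s)$.
\end{lem}

\begin{proof}
A local equation of $H$ is a nonzerodivisor on $\sO_X$. So $I_X|_H=I_{X'/H}$, and the map $N_X|_H\to\sHom(I_X,\sO_{X'})=N_{X'/H}$ is injective. Adding an identity block to a matrix does not change the deformations obtained by perturbing it. By Lemma~\ref{lem:slice}, the image of $\sD|_H$ is therefore $\sD'$, and $\sF|_H\to\sF'$ is injective. If $H$ avoids the associated points of $\sF/\sO_Xs$, the injection $\sO_{\Gamma_s}\to\sF$ remains injective on $H$.
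\end{proof}

\begin{lem}\label{lem:three}
If $r=3$ and $s\neq0$, then $|J(s)|\geq3$.
\end{lem}

\begin{proof}
Since $\sG\neq0$, we have $c\geq3$. The scheme $\Gamma=\Gamma_s$ is a curve without isolated or embedded points. Put $J=J(s)$ and slice in a factor $j\in J$. By Lemma~\ref{lem:plane} and \eqref{eq:G}, the sheaves $\sG'$ and $\sF'$ are killed by the ideal of one reduced point, and all entries of $\m-e_j$ are at most $1$. Lemma~\ref{lem:restrict} now gives $\Gamma\cdot h_j=1$. Every component of $\Gamma$ has positive degree on some $h_j$. So $\Gamma$ is reduced, of degree $|J|$ in the Segre embedding.

Suppose $|J|\leq2$. If $J=\{j\}$, then $\Gamma$ is a line, $m_j\leq2$, and $\omega_\Gamma(\m)=\sO_\Gamma(m_j-2)$. If $|J|=2$, then all $m_i=1$. In that case $\Gamma$ is either a pair of disjoint lines, on each of which $\omega_\Gamma(\m)$ has degree $-1$, or a reduced plane conic, on which $\omega_\Gamma(\m)$ is trivial.

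By \eqref{eq:dual}, $s$ is a nonzero map $\sG\to\omega_\Gamma(\m)$, and $\sG$ is globally generated by \eqref{eq:G}. This excludes the cases of negative degree. In the remaining cases $\Gamma$ is connected, $m_J=2$, and $\omega_\Gamma(\m)\cong\sO_\Gamma$.

For some $z\in\operatorname{Sym}^{c-3}V^*$, the composite
\[\Lambda^2V^*\otimes\sO\to\Lambda^2M\xrightarrow{\ z\ }\sG\xrightarrow{\ s\ }\sO_\Gamma\]
is nonzero. Since $H^0(\sO_\Gamma)=k$, it is given by a constant bivector $0\neq\zeta\in\Lambda^2V$. It factors through $\Lambda^2M$, so $\zeta\in\Lambda^2L_x$ for every $x\in\Gamma$. The image $L$ of the contraction $\zeta:V^*\to V$ has dimension at least $2$ and lies in all these $L_x$. Thus $A_jL\subset x_j$ for all $x\in\Gamma$. For $j\in J$ the line $x_j$ varies, so $A_jL=0$. It follows that $\rk A_J\leq2$, whereas Definition~\ref{def:general} requires $\rk A_J\geq3$.
\end{proof}

\begin{prop}\label{prop:key}
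If $H^0(\sF)\neq0$, then $\Phi$ is exceptional.
\end{prop}

\begin{proof}
Let $s\neq0$ be a section. Since $\sG\neq0$, we have $c\geq3$ and $r\geq2$. We use induction on $r$. The case $r=2$ is Lemma~\ref{lem:plane}.

Let $r\geq3$. Since $\Gamma_s$ has pure dimension $r-2$, Lemma~\ref{lem:restrict} allows us to slice $r-3$ times while keeping $s$ nonzero. Slicing can only shrink $J(s)$, so $|J(s)|\geq3$ by Lemma~\ref{lem:three}. For each $j\in J(s)$, the generic slice in the $j$th factor is exceptional by induction. In particular, the entries of $\m-e_j$ are at most $1$. Using two values of $j$, we get $\m=(1,\dots,1)$. Using three, Lemma~\ref{lem:glue} shows that $\Phi$ is special. By Proposition~\ref{prop:special}, it is exceptional.
\end{proof}

\subsection{Deformations of exceptional configurations}

\begin{prop}\label{prop:normal}
If $\Phi$ is exceptional, then $N_X\cong R^*\otimes M_2$. Consequently
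\[h^0(N_X)=c\binom{r+2}2=d+(c-2)\binom r2.\]
\end{prop}

\begin{proof}
Let $X^\circ$ be the smooth locus of $X\setminus\Sigma$. Its complement has codimension at least $2$ by Corollary~\ref{cor:normal}. On $X^\circ$, the spaces $L_x$ form a line bundle $L=M^{-1}$, and $A_i$ induces a map $\sigma_i:L\to\sO(-e_i)$. The rule $w^2\mapsto\theta_i(w,dw)$ identifies $\sO(-2e_i)$ with the pullback of $\Omega_{\bP(W_i)}$. Consider
\[R\otimes L^2\to\bigoplus_i\sO(-2e_i)|_{X^\circ}=\Omega_P|_{X^\circ},\qquad\lambda\otimes v^2\mapsto(\lambda_i\sigma_i(v)^2)_i.\]
The image of this element in $\Omega_{X^\circ}$ is $\sum\lambda_i\theta_i(v,dv)=0$. So the map lands in the conormal bundle.

At most $r-1$ of the $\sigma_i$ vanish at any point, because $A_S$ is injective when $|S|\geq r$. By \eqref{eq:support}, the map is injective on every fiber. Both $R\otimes L^2$ and the conormal bundle have rank $c$, so they are isomorphic. Thus $N_X\cong R^*\otimes M_2$ on $X^\circ$, and on $X$ because both sheaves satisfy $S_2$. Lemma~\ref{lem:coh} gives $h^0(N_X)$. The last equality holds because here $d=r(r-1)+c(2r+1)$.
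\end{proof}

This completes the proof of Proposition~\ref{prop:tangent}.

\section{Comparison morphisms}\label{sec:comp}

We now pass from tangent spaces to the morphisms themselves, first without calibrations and then with them.

\subsection{The morphism to the Hilbert scheme}

Let $\Hilb^{\mathrm{int}}\subset\Hilb_P$ be the open subscheme parametrizing geometrically integral subschemes of dimension $r$ with unit multidegrees.

\begin{prop}\label{prop:closed}
If $c\geq2$, then $\Cam\to\Hilb^{\mathrm{int}}$ is a closed immersion.
\end{prop}

\begin{proof}
We first show that $X$ determines $\Phi$ over an algebraically closed field. If $c=2$, then $M=\omega_X(\m)$ and $V^*=H^0(M)$, so the sections of $\omega_X(\m)$ define the birational inverse $X\dashrightarrow\bP(V)$ of $\Phi$. This determines the rational maps $\bP(V)\dashrightarrow\bP(W_i)$. It therefore determines each $A_i$ up to a scalar, as $\rk A_i\geq2$. If $c>2$ and $X_\Phi=X_\Psi$, apply the same generic projection $\pi$ to both configurations. By induction, $\pi\Phi=\pi\Psi$ after an identification of their domains. The map $\pi$ is birational on $X_\Phi$ by Proposition~\ref{prop:X}, so $\Phi=\Psi$.

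By Proposition~\ref{prop:tangent} the morphism is also unramified. Hence it is a monomorphism of finite type, and it remains to check the valuative criterion for properness.

Let $B$ be a complete discrete valuation ring with uniformizer $\varpi$, fraction field $K$ and algebraically closed residue field. Let $\mathcal X\in\Hilb^{\mathrm{int}}(B)$ have generic fiber $X_\Phi$ and special fiber $X_0$. The local ring $O$ of $\mathcal X$ at the generic point of $X_0$ is a discrete valuation ring with uniformizer $\varpi$ and fraction field $K(\bP(V))$. Choose $0\neq\ell\in V^*$ and put
\[V_B^*=\{y\in V^*:y/\ell\in O\}.\]
This is a lattice in $V^*$, since $B$ is complete. Its reduction $V_0^*$ embeds in the function field of $X_0$, and so defines a map $\psi:X_0\dashrightarrow\bP(V_0)$.

For each $i$, choose a coordinate $y_i$ on $W_i$ that does not vanish identically on $X_0$. Rescale $A_i$ by a power of $\varpi$ so that $A_i^*y_i/\ell$ is a unit of $O$. For every coordinate $y$ on $W_i$ we then have $A_i^*y/\ell=(A_i^*y_i/\ell)(y/y_i)\in O$. So $\Phi$ extends over $B$, and its reduction $\Phi_0$ composed with $\psi$ is the inclusion of $X_0$. Thus $X_0=X_{\Phi_0}$, and $\Phi_0$ is general by Corollary~\ref{cor:flatlocus}. This is the required $B$-point of $\Cam$.
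\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Section~\ref{sec:moduli} and Proposition~\ref{prop:closed} give the opening statement and (1). Proposition~\ref{prop:tangent} gives the tangent spaces, and shows that the embedding is not an open immersion at an exceptional point.

At any other point, $\Cam_k$ is a smooth subscheme of $\Hilb_{P/k}$ with the same tangent space, so the two agree locally. Since $\Cam$ is flat over $\bZ$, the formation of its ideal commutes with passage to the fiber. By Nakayama's lemma, this ideal vanishes near the point.
\end{proof}

\begin{remark}\label{rem:sharp}
The bound $c\geq2$ cannot be lowered. If $c\leq0$, a generic joint image is all of $P$. Let $c=1$, with all $m_i<r$ so that every camera has a center. Then $d=rn+1$, while $X$ moves in the linear system $|\sO(1,\dots,1)|$. Using $m_im_j\geq m_i+m_j-1$, we find that this system has dimension
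\[\prod(m_i+1)-1\geq rn+2^n-1-n(n-1)\geq rn+1.\]
Both equalities hold only for $\m=(1,1,1)$. In all other cases the image of $\Cam$ is nowhere dense in the Hilbert scheme. For $\m=(1,1,1)$ the morphism is generically two-to-one in characteristic zero \cite{HS,IMU}.
\end{remark}

\subsection{The Hilbert scheme along the exceptional locus}

We work over $k$. A generic configuration is not exceptional: for $r\geq2$ we have $\dim\Lambda^2V^*>r$, so $r+1$ generic decomposable $2$-forms are independent. Hence $\Cam$ is an irreducible component of $\Hilb^{\mathrm{int}}$ of dimension $d$, and exceptional points are singular by Proposition~\ref{prop:tangent}. The two propositions below prove the rest of Theorem~\ref{thm:main}(3).

\begin{lem}\label{lem:surface}
For $n\geq6$, every integral surface $Z\subset(\bP^1)^n$ with unit multidegrees is a joint image.
\end{lem}

\begin{proof}
The projection to the first two factors is birational. So a resolution of $Z$ is an iterated blowup of $\bP^1\times\bP^1$ at points $p$, possibly infinitely near. Let $E_p$ be the total transforms of the exceptional curves. For $i\geq3$ we have $h_i=h_1+h_2-\sum_pa_{ip}E_p$ with $a_{ip}\geq0$. Since $h_i^2=0$, exactly two of the $a_{ip}$ are nonzero, and both equal $1$. Since $h_ih_j=1$, any two of the resulting pairs of points share exactly one element.

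There are at least four pairs, so they all share a point $p$. If $p$ were infinitely near to $p'$, then $a_{ip'}\geq a_{ip}$ would make every pair equal to $\{p,p'\}$. Thus $p\in\bP^1\times\bP^1$. The class $h=h_1+h_2-E_p$ defines a birational morphism to $\bP^2$, and $h-h_i$ is effective for all $i\geq1$. So each map to $\bP^1$ is given by a pencil of lines in this plane.
\end{proof}

\begin{prop}
If $c\geq4$, then $\Cam$ is an open subset of $\Hilb_{P/k}$. On this open set, the Hilbert scheme is non-reduced exactly at the exceptional points.
\end{prop}

\begin{proof}
If $\Cam$ is not open, there is a family $\mathcal X\in\Hilb^{\mathrm{int}}(k[[t]])$ with special fiber $X_\Phi$ that does not factor through $\Cam$. Let $N$ be maximal such that it factors through $\Cam$ modulo $t^N$. Lift the resulting configuration to $\widetilde\Phi$ over $k[t]/(t^{N+1})$. The families $\mathcal X$ and $X_{\widetilde\Phi}$ differ modulo $t^{N+1}$ by an element of $H^0(N_X)$. Its image $s\in H^0(\sF)$ vanishes if and only if $\mathcal X$ factors through $\Cam$ modulo $t^{N+1}$. Thus $s\neq0$.

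If $r\geq3$, slice both families by the same generic constant hyperplane in a factor $j\in J(s)$. They remain flat, and the second is the joint image of the slice of $\widetilde\Phi$. The obstruction for the sliced families is the section $s'\neq0$ of Lemma~\ref{lem:restrict}. So the sliced family again fails to factor through its camera space.

We may therefore assume $r=2$. By Lemma~\ref{lem:plane}, we have $P=(\bP^1)^n$ with $n=c+2\geq6$. By Lemma~\ref{lem:surface} and Corollary~\ref{cor:flatlocus}, the generic fiber of $\mathcal X$ lies in $\Cam$. As $\Cam$ is closed in $\Hilb^{\mathrm{int}}$, the family factors through it, a contradiction.

Thus $\Cam$ is the reduction of an open subscheme of the Hilbert scheme. The last assertion follows from Theorem~\ref{thm:main}(2).
\end{proof}

\begin{prop}\label{prop:lagr}
Let $k=\bC$, $c=3$ and $r\geq2$. The joint image of an interpolation configuration $\Phi$ is a flat limit of varieties that are not joint images.
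\end{prop}

\begin{proof}
Let $\Phi^+$ be the interpolation configuration on $V^+=k[t]_{\leq a+1}\oplus k[t]_{\leq b+1}$ with the same $t_i$. It is general, since $\rk A^+_S=\min(|S|,a+2)+\min(|S|,b+2)$. It has codimension $1$, and $\dim V^+=r+3=n$. By Proposition~\ref{prop:special} and \eqref{eq:support}, $V^+$ is Lagrangian for a symplectic form $\sum\lambda_i\theta_i$ on $W$. The subbundle $\bigoplus\sO(-e_i)$ is also Lagrangian.

For a Lagrangian subspace $U\subset W$, let $Z_U\subset P$ be the scheme on which $U\otimes\sO\to Q$ has corank at least $2$. Locally it is defined by the submaximal minors of a symmetric matrix. In a smooth variety, such a scheme has codimension at most $3$, and it is Cohen--Macaulay if equality holds \cite{Kutz}. Now $Z_{V^+}=\Sigma^+$ has dimension at most $r$ by Proposition~\ref{prop:X}. Hence it is Cohen--Macaulay, and the $Z_U$ form a flat family for $U$ near $V^+$.

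If $(f,g)\in L_x$, then $(f,g)$ and $(tf,tg)$ lie in $L_x^+$. So $X_\Phi\subset\Sigma^+$. Slicing $r$ times and applying Lemma~\ref{lem:plane} shows that all multidegrees of $\Sigma^+$ are at most $1$. Therefore $\Sigma^+=X_\Phi$ as schemes.

It remains to show that a generic $Z_U$ is not a joint image. Its generic slice is $Z_{U'}$, where $U'$ is the symplectic reduction of $U$, a generic Lagrangian subspace in the remaining factors. So we may assume $r=2$ and $n=5$. Then $Z=Z_U$ is smooth by Kleiman's transversality theorem, as corank $3$ occurs in codimension $6$. On $Z$ there is an exact sequence
\[0\to\mathcal K\to U\otimes\sO\to Q\to\mathcal K^*\to0\]
with $\mathcal K$ of rank $2$, and the normal bundle is $\operatorname{Sym}^2\mathcal K^*$. Put $h=\sum h_i$. Numerically, $c_1(\mathcal K^*)=h/2$ and $K_Z=-2h+3h/2=-h/2$. Thus $K_Z^2=20/4=5$.

On the other hand, a joint image of this type is either the blowup of $\bP^2$ at five non-collinear points, with $K^2=4$, or the singular surface obtained by contracting the $(-4)$-curve through five collinear ones.
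\end{proof}

\subsection{Calibrated configurations}

We take $\CalCam^\circ_{r,n}$ with its natural scheme structure. It is locally closed in the relative Hilbert scheme of the universal $\bP(V)$ over $\Cam$. Indeed, being a smooth quadric in a hyperplane missing the centers is an open condition, and mapping into the $C_i$ is a closed one.

\begin{proof}[Proof of Theorem~\ref{thm:cal}]
Here $m_i=r-1\geq2$ and $c=n(r-1)-r\geq2$. So $\Cam\to\Hilb_P$ is an open immersion. The set $\Sigma$ is empty unless the centers are collinear, and then it is the single point to which their line is contracted. Put $D=\Phi(C)\cong C$. The pair $D\subset X$ determines $\Phi$, and then $C$, because $q$ is an isomorphism off $\Sigma$. So the morphism is injective on points.

To see where it is \'etale, let $D_B\subset X_B$ be a deformation over an Artinian local $k$-algebra $B$. Then $X_B$ comes from a unique deformation $\Phi_B$, and $q^{-1}$ gives a morphism
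\[\gamma:D_B\setminus\Sigma\to\bP(V_B).\]
Suppose that $\gamma$ extends to $D_B$. The extension is unique, and it is a closed immersion deforming $C\subset\bP(V)$. Its image is then the unique calibration of $\Phi_B$ deforming $C$ that maps onto $D_B$.

There is nothing to extend unless the centers lie on a line meeting $C$. Suppose they do, and that $r\geq4$. The map $\gamma$ avoids the first center, so $\gamma^*\sO(1)\cong\sO(e_1)$. The scheme $D_B$ is Cohen--Macaulay of dimension $r-2\geq2$. Hence the sections of $\sO(e_1)$ defining $\gamma$ extend across the point $\Sigma$. They generate there, because they do on the closed fiber. This proves the assertions about open immersions.

Finally, let $r=3$ and let the centers lie on a line meeting $C$. Choose coordinates in which $C=\{y_3=y_0y_2-y_1^2=0\}$ and the centers are $[a_i:0:0:1]$. Use the cameras to identify the image planes with the plane of $C$. Then $\Phi$ is the member $t=0$ of the family of general configurations
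\[A_i(t)=(y_0-a_iy_3,\ \ y_1-ta_iy_0,\ \ y_2-ta_iy_1),\]
and $D$ is the diagonal copy of the conic $[1:u:u^2]$. We have
\[A_i(t)(u,u^2,u^3,t)=(u-ta_i)(1,u,u^2).\]
So $D\subset X_{\Phi_t}$ for all $t$, and these pairs form a curve in the diagram Hilbert scheme. For $t\neq0$, the variety $X_{\Phi_t}$ determines $\Phi_t$, and the inverse of $\Phi_t$ carries $D$ to the twisted cubic $[u:u^2:u^3:t]$. Thus $D$ is not the image of a plane curve of degree $2$. The curve of pairs therefore meets the image of $\CalCam^\circ_{3,n}$ only at $t=0$.
\end{proof}

\begin{remark}
The deformation argument for calibrated cameras in \cite{LVM} uses that $\Phi$ is an isomorphism onto its image near $C$. This fails precisely on the locus above. That a twisted cubic through the centers can have the same images as a conic is known from the study of critical configurations \cite{Bratelund}.
\end{remark}

\section{Questions}\label{sec:q}

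We close with two problems that our results leave open.

\begin{question}
For $c=3$, which components of the Hilbert scheme pass through a configuration whose centers lie in a hyperplane?
\end{question}
Such a point is singular, and we know its tangent space. Proposition~\ref{prop:lagr} supplies a second component only when it is also an interpolation configuration.

\begin{question}
What is the local structure of the Hilbert scheme at the joint image of a configuration that is not general?
\end{question}
These joint images have other Hilbert polynomials, computed in \cite{Li}. They are no longer defined by the maximal minors of $\alpha$, so a substitute for the complex \eqref{eq:complex} would be needed.

\begin{thebibliography}{99}

\bibitem{AST} C.~Aholt, B.~Sturmfels, and R.~Thomas, \emph{A Hilbert scheme in computer vision}, Canad. J. Math. 65 (2013), 961--988.

\bibitem{Bratelund} M.~Br{\aa}telund, \emph{Critical configurations for three projective views}, arXiv:2112.05478.

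\bibitem{Brion} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. 331 (2003), 13--23.

\bibitem{Eisenbud} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{HS} R.~Hartley and F.~Schaffalitzky, \emph{Reconstruction from projections using Grassmann tensors}, Int. J. Comput. Vis. 83 (2009), 274--293.

\bibitem{IMU} A.~Ito, M.~Miura, and K.~Ueda, \emph{Projective reconstruction in algebraic vision}, Canad. Math. Bull. 63 (2020); arXiv:1710.06205.

\bibitem{Kleppe} J.~O. Kleppe, \emph{Deformations of modules of maximal grade and the Hilbert scheme at determinantal schemes}, J. Algebra 407 (2014); arXiv:1012.1976.

\bibitem{KM} J.~O. Kleppe and R.~M. Mir\'o-Roig, \emph{On the normal sheaf of determinantal varieties}, J. Reine Angew. Math. 719 (2016), 173--209.

\bibitem{Kutz} R.~E. Kutz, \emph{Cohen--Macaulay rings and ideal theory in rings of invariants of algebraic groups}, Trans. Amer. Math. Soc. 194 (1974), 115--129.

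\bibitem{Li} B.~Li, \emph{Images of rational maps of projective spaces}, Int. Math. Res. Not. (2018); arXiv:1310.8453.

\bibitem{LVM} M.~Lieblich and L.~Van Meter, \emph{Two Hilbert schemes in computer vision}, SIAM J. Appl. Algebra Geom. 4 (2020); arXiv:1707.09332.

\bibitem{Pinkham} H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque 20 (1974).

\end{thebibliography}
\end{document}
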